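\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\Delta}
\newcommand{\map}{\dashrightarrow}
\newcommand{\epsi}{\varepsilon}
\newcommand{\NS}{\mathrm{N}^1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Denominators of the divisorial Zariski decomposition]{Denominators of the divisorial Zariski decomposition on varieties with vanishing first Chern class}
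\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We work over the complex numbers. Let $D$ be a pseudo-effective divisor on a smooth projective variety $X$. Nakayama \cite{Nak04} and Boucksom \cite{Bou04} attach to $D$ a decomposition
$$D=P(D)+N(D),$$
in which $P(D)$ is nef in codimension $1$ and $N(D)$ is effective. The coefficients of $N(D)$ can be irrational even if $D$ is integral.

When $c_1(X)=0$, Druel \cite{Dru11} proves that a birational map contracts the components of $N(D)$ if $D$ is effective, and that $N(D)$ is rational if $D$ is a big $\bQ$-divisor. Rationality for effective $\bQ$-divisors follows from the existence of minimal models, announced in \cite{OAI26}; we do not use that work. These results do not say which multiple of $N(D)$ is integral.

Bauer, Pokora and Schmitz \cite{BPS17} show that the denominators are bounded on a surface exactly when the self-intersections of its curves are bounded below. On an irreducible symplectic manifold, Kapustka, Mongardi, Pacienza and Pokora \cite{KMPP19} bound them by $(4\,\mathrm{Card}\,A_X)^{\rho(X)-1}!$, where $A_X$ is the discriminant group of the Beauville--Bogomolov form; see \cite{LMP22} for the singular case. These arguments use a quadratic form, which has no analogue on a Calabi--Yau threefold.

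We obtain the following bounds. Recall that a smooth projective variety with $c_1=0$ has a finite \'etale cover which is a product of an abelian variety, irreducible symplectic manifolds and Calabi--Yau manifolds of dimension at least $3$ (\cite{Bea83}). We call the last ones its \emph{Calabi--Yau factors}.

\begin{theo}\label{theo:intro1}
Let $X$ be a smooth projective variety of dimension $n$ with $c_1(X)=0$. Let $D$ be a pseudo-effective integral divisor, and let $r$ be the number of components of $N(D)$.
\begin{enumerate}
\item Suppose that $X$ has no Calabi--Yau factor of dimension $\ge 4$, for instance that $n\le 3$. Then $mN(D)$ is integral for some positive integer $m\le 3^r$.
\item Suppose that $\iota$ is a positive integer such that $\iota G$ is Cartier for every integral divisor $G$ on every $\bQ$-factorial minimal model of $X$. Then $mN(D)$ is integral for some positive integer $m\le (n\iota)^r$.
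\item Suppose that $D$ is big, and let $H$ be very ample. Then every coefficient of $N(D)$ is a rational number whose denominator is at most
$$\frac{(n\,D\cdot H^{n-1})^n}{\vol(D)}.$$
\end{enumerate}
\end{theo}

Since $r\le\rho(X)$, in cases (1) and (2) a single integer clears the denominators for all $D$. As far as we know, this is new already for a fixed Calabi--Yau threefold. For $r=\iota=1$ the bounds in (1) and (2) are attained, the second one in every dimension $n\ge2$ (Example \ref{exem:weierstrass}).

We expect that $m$ can always be bounded in terms of $n$ and $r$ alone, but we do not prove this. The difficulty is that Gorenstein terminal singularities of dimension $\ge4$ carry divisors of arbitrarily large Cartier index. In the presence of a Calabi--Yau factor of dimension $\ge 4$, only (3) is unconditional.

Assertion (2) is a special case of a statement about pairs. A \emph{small modification} of $X$ is a normal projective $\bQ$-factorial variety $X'$ with a birational map $X\map X'$ which is an isomorphism in codimension $1$.

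\begin{theo}\label{theo:intro2}
Let $(X,\D)$ be a projective $\bQ$-factorial klt pair of dimension $n$, where $\D$ is a $\bQ$-divisor and $K_X+\D\equiv0$.
\begin{enumerate}
\item Suppose that $\iota G$ is Cartier for every integral divisor $G$ on every small modification of $X$. Let $D$ be a pseudo-effective integral divisor, and let $E_1,\dots,E_r$ be the components of $N(D)$. Then $mN(D)$ is integral for some positive integer
$$m\le\prod_{j=1}^r\frac{n\iota}{1-\mult_{E_j}\D}.$$
\item If $n=3$, there is a positive integer $m$ such that $mN(D)$ is integral for every pseudo-effective Cartier divisor $D$ on $X$.
\end{enumerate}
\end{theo}

For symplectic varieties we find a linear bound, independent of the dimension and of the deformation type. It is attained on K3 surfaces for each $r\le18$ (Example \ref{exem:k3}).

\begin{theo}\label{theo:symplectic}
Let $X$ be a smooth projective symplectic variety and $D$ a pseudo-effective integral divisor. If $N(D)$ has $r$ components, then each of its coefficients is a rational number with denominator at most $r+1$.
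\end{theo}

The idea of flopping until a given divisor can be contracted comes from \cite{Dru11}. We do this for each component of $N(D)$ over a common base, and so obtain short curves lying on different models. Their intersection numbers replace the Gram matrix of \cite{BPS17}. Linear forms of the same kind are used by Hashizume \cite{Has26} to study the minimal model programs of a fixed pair. The proof of Theorem \ref{theo:intro1}(3) adapts an estimate for local volumes due to Han, Qi and Zhuang \cite{HQZ25}. The link between exceptional divisors on symplectic varieties and integral reflections, which underlies Theorem \ref{theo:symplectic}, is due to Markman \cite{Mar13}.

\section{Asymptotic multiplicities and linear forms}

After fixing notation, we show how linear forms on the N\'eron--Severi space bound the coefficients of $N(D)$ from below.

\subsection{Notation}
In this section $X$ is normal, projective and $\bQ$-factorial. An \emph{integral divisor} is a Weil divisor with integer coefficients, and $\NS(X)$ is the real vector space of divisors modulo numerical equivalence.

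If $X'$ is a small modification of $X$, strict transform identifies the divisors of $X$ with those of $X'$, and $\NS(X)$ with $\NS(X')$. We use the same letter on both varieties. Thus a curve $C\subset X'$ defines a linear form $G\mapsto G\cdot C$ on $\NS(X)$, the intersection number being computed on $X'$.

Inequalities between vectors or matrices are meant entry by entry.

\subsection{The negative part}
Our reference is \cite[Chapter III]{Nak04}. Let $F$ be a prime divisor over $X$ and $H$ an ample divisor on $X$. For a big $\bR$-divisor $D$, put
$$\nu_F(D)=\inf\{\mult_F(G)\ :\ G\ge0,\ G\sim_\bR D\}.$$
For a pseudo-effective $D$, the numbers $\nu_F(D+tH)$ increase to a finite limit $\nu_F(D)$ as $t$ decreases to $0$. The two definitions agree for big $D$. The function $\nu_F$ depends only on numerical classes. It is convex and homogeneous, and it vanishes on nef classes. The negative part is
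$$N(D)=\sum_{E\subset X}\nu_E(D)\,E,$$
where $E$ runs through the prime divisors of $X$. Its components are linearly independent in $\NS(X)$. It is clear from the definition that $N(D)$ is unchanged by a small modification when $D$ is big.

\subsection{Linear lower bounds for asymptotic multiplicities}

\begin{defi}
Let $E\subset X$ be a prime divisor. A \emph{covering form} for $E$ is a linear form $\ell$ on $\NS(X)$ such that $\ell(E)<0$ and $\ell(G)\ge0$ for every prime divisor $G\neq E$.
\end{defi}

\begin{exem}\label{exem:covering}
Let $X'$ be a small modification of $X$, and let $c:X'\to Y'$ be the contraction of an extremal ray, with exceptional divisor $E$. The curves contracted by $c$ cover $E$, are negative on $E$, and have proportional classes. Hence each of them defines a covering form for $E$.
\end{exem}

\begin{lemm}\label{lemm:matrix}
Let $E_1,\dots,E_r$ be distinct prime divisors and let $\ell_i$ be a covering form for $E_i$. Put $\ell=(\ell_1,\dots,\ell_r)$ and $M=(-\ell_i(E_j))_{i,j}$. Suppose that there are an ample divisor $H$ and a vector $x\ge0$ in $\bR^r$ such that
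\begin{equation}\label{eq:x}
\ell\Bigl(H+\sum_jx_jE_j\Bigr)=0.
\end{equation}
\begin{enumerate}
\item We have $x>0$ and $Mx>0$. Moreover $0<\det M\le\prod_iM_{ii}$ and $M^{-1}\ge0$.
\item The linear map $\lambda=-M^{-1}\ell:\NS(X)\to\bR^r$ satisfies $\lambda_j(D)\le\nu_{E_j}(D)$ for every pseudo-effective $D$ and every $j$.
\end{enumerate}
\end{lemm}

\begin{proof}
A covering form is nonnegative on ample classes. As $kH+E_i$ is ample for large $k$, we get $k\ell_i(H)\ge M_{ii}>0$. So $Mx=\ell(H)>0$. The off-diagonal entries of $M$ are $\le 0$, and it follows that $x>0$.

Write $M=\operatorname{diag}(M_{ii})\,(I-B)$. Then $B\ge0$ and $Bx<x$, so the spectral radius of $B$ is less than $1$. Therefore $(I-B)^{-1}=\sum_{k\ge0}B^k\ge0$ and
$$\det(I-B)=\exp\Bigl(-\sum_{k\ge1}\frac{\operatorname{tr}B^k}{k}\Bigr)\in\,(0,1].$$
This proves (1).

Let $G=\sum_jg_jE_j+R$ be an effective $\bR$-divisor, where $R$ contains no $E_j$. Then $\ell(R)\ge0$ and $\ell(G)=-Mg+\ell(R)$, so
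$$\lambda(G)=g-M^{-1}\ell(R)\le g.$$
This gives (2) for big $D$. The general case follows by applying it to $D+tH$ and letting $t$ tend to $0$.
\end{proof}

\section{The minimal model program and the denominators}

We first list the theorems that we need. We then construct covering forms for which Lemma \ref{lemm:matrix}(2) is an equality, and deduce Theorem \ref{theo:intro2} and the last two assertions of Theorem \ref{theo:intro1}.

\subsection{Pairs and their singularities}\label{sec:tools}
We follow the terminology of \cite{KM98}. Boundaries are effective $\bQ$-divisors, and $A_{X,\D}$ denotes the log discrepancy. We use the following results.

\begin{enumerate}
\item[(a)] (\cite[Theorem 1.2, Corollaries 1.1.1, 1.4.2 and 1.4.3]{BCHM10}.) Let $(X,\D)$ be a projective klt pair. If $K_X+\D$ is big, the pair has a $\bQ$-factorial minimal model and a log canonical model. If $X$ is $\bQ$-factorial and $\D$ is big over a base $Y$, the MMP with scaling over $Y$ terminates. Any set of exceptional divisors over $X$ of log discrepancy $\le1$ is the set of exceptional divisors of a projective birational morphism $X'\to X$ with $X'$ $\bQ$-factorial.

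\item[(b)] (\cite[Theorem 1.1]{JLR25}.) Let $F$ be a projective variety of dimension $d$, let $L$ be a nef $\bQ$-divisor, and let $\Gamma$ be an irreducible curve in the smooth locus with $K_F\cdot\Gamma<0$. Then $F$ contains a rational curve $C$ with
$$L\cdot C\le(d+1)\,\frac{L\cdot\Gamma}{-K_F\cdot\Gamma}.$$
This sharpens the theorem of Miyaoka and Mori \cite{MM86}, which has $2d$ in place of $d+1$. Using their theorem would only change our constants.

\item[(c)] (\cite[Lemma 5.1 and Corollary 5.2]{Kaw88}, \cite{Kaw92}.) At a terminal threefold point of index $k$, the divisor $kG$ is Cartier for every $\bQ$-Cartier integral divisor $G$. If $k>1$, some exceptional divisor over the point has log discrepancy $1+1/k$.

\item[(d)] (\cite[Corollary 1.4]{XZ21}.) Let $z$ be a closed point of an $n$-dimensional klt pair $(Z,\D_Z)$. Put
$$\hvol(z)=\inf_v A_{Z,\D_Z}(v)^n\vol(v),\qquad \vol(v)=\limsup_{t\to\infty}\frac{\operatorname{length}\bigl(\cO_{Z,z}/\{f:v(f)\ge t\}\bigr)}{t^n/n!},$$
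where $v$ runs through the real valuations centred at $z$ with finite log discrepancy. Then every $\bQ$-Cartier integral divisor has Cartier index at most $n^n/\hvol(z)$ at $z$.
\end{enumerate}

By a \emph{Calabi--Yau pair} we mean a projective $\bQ$-factorial klt pair $(X,\D)$ with $K_X+\D\equiv0$. If $X\map Y$ is a birational contraction to a projective $\bQ$-factorial variety and $\D_Y$ is the image of $\D$, the negativity lemma \cite[Lemma 3.39]{KM98} gives $A_{Y,\D_Y}=A_{X,\D}$. So $(Y,\D_Y)$ is again a Calabi--Yau pair.

\begin{lemm}\label{lemm:codim4}
Let $X$ be smooth and projective with $c_1(X)=0$, and let $X'$ be a small modification. Then $X\map X'$ is a composition of flops, $X'$ is terminal, and $K_{X'}$ is Cartier. Every integral divisor on $X'$ is Cartier outside a closed subset of codimension $\ge4$.
\end{lemm}

\begin{proof}
The varieties $X$ and $X'$ have the same exceptional divisors over them, with the same discrepancies. So $X'$ is terminal.

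Let $L$ be a general very ample divisor on $X'$, and run an MMP with scaling for $(X,\epsi L)$ with $\epsi$ small. Since $L$ is mobile, no divisor is contracted. The end product has a small birational morphism to $X'$, which is an isomorphism because $X'$ is $\bQ$-factorial. The canonical divisor is numerically trivial, so it remains Cartier at each step by \cite[Theorem 3.7(4)]{KM98}.

Let $G$ be an integral divisor on $X'$. We may assume $\dim X\ge3$. A general three-dimensional complete intersection $T\subset X'$ is terminal of index $1$, and $\cO_{X'}(G)|_T\simeq\cO_T(G|_T)$. This sheaf is invertible by (c). Hence the non-Cartier locus of $G$ does not meet $T$.
\end{proof}

\subsection{Contracting the components one at a time}

\begin{prop}\label{prop:forms}
Let $(X,\D)$ be a Calabi--Yau pair and $D$ a big $\bQ$-divisor. Write $N(D)=\sum_{j=1}^ra_jE_j$ with all $a_j>0$. For each $i$ there are a small modification $X_i$ and an extremal contraction $c_i:X_i\to Y_i$ with exceptional divisor $E_i$, with the following property. If $\ell_i$ is the form defined by any curve contracted by $c_i$, then $\ell_1,\dots,\ell_r$ satisfy the hypotheses of Lemma \ref{lemm:matrix}, and $\lambda(D)=(a_1,\dots,a_r)$.
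\end{prop}

\begin{proof}
We may assume that $D$ is effective. Choose $\epsi>0$ such that $(X,\D+\epsi D)$ is klt, and let $X\map Y$ be a $\bQ$-factorial minimal model of this pair. The image $D_Y$ of $D$ is nef. The divisors contracted by $X\map Y$ have log discrepancy $\le1$ for the klt pair $(Y,\D_Y)$. By (a), there is a projective birational morphism $\pi:X'\to Y$ which extracts exactly these divisors, with $X'$ $\bQ$-factorial. Then $X'$ is a small modification of $X$.

By the definition of a minimal model, we have $D=\pi^*D_Y+N$ on $X'$, where $N$ is effective and its components are exactly the $\pi$-exceptional divisors. An effective divisor which is $\bR$-linearly equivalent to $D$ has the form $\pi^*G+N$ with $G\ge0$. Since $\pi^*D_Y$ is nef, we get $N(D)=N$. In particular the $\pi$-exceptional divisors are $E_1,\dots,E_r$.

Let $H$ be an effective ample divisor on $X$ containing no $E_j$, and let $H_Y$ be its image on $Y$. On $X'$ we have
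\begin{equation}\label{eq:pullback}
D-\sum_ja_jE_j=\pi^*D_Y\qquad\text{and}\qquad H+\sum_jx_jE_j=\pi^*H_Y
\end{equation}
for some $x_j\ge0$.

Fix $i$, and run an MMP with scaling over $Y$ for $K_{X'}+\D+\epsi E_i\equiv\epsi E_i$, with $\epsi$ small. It terminates by (a), since $\pi$ is birational. It can contract no divisor other than $E_i$. It must contract $E_i$, since by the negativity lemma a nonzero effective exceptional divisor is not nef over $Y$. So, after some flips, we reach a contraction $c_i:X_i\to Y_i$ over $Y$ with exceptional divisor $E_i$.

The identities \eqref{eq:pullback} hold on $X_i$ as well, with $X_i\to Y$ in place of $\pi$. A curve contracted by $c_i$ maps to a point of $Y$, so $\ell_i$ vanishes on both left-hand sides. The second one gives \eqref{eq:x}. The first one gives $\ell(D)=-Ma$, that is, $\lambda(D)=a$.
\end{proof}

The forms $\ell_i$ are so far defined only up to positive factors. The next lemma lets us choose them with $M_{ii}$ small.

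\begin{lemm}\label{lemm:length}
Let $(X,\D)$ be a Calabi--Yau pair and $c:X\to Y$ an extremal contraction with exceptional divisor $E$. Put $d=\dim E-\dim c(E)$ and $b=\mult_E\D$. A general fibre of $E\to c(E)$ contains a curve $C$ with
$$0<-E\cdot C\le\frac{d+1}{1-b}.$$
\end{lemm}

\begin{proof}
Let $S$ be the normalization of $E$. Adjunction (\cite[Section 4.1]{Kol13}) gives an effective $\bQ$-divisor $\Theta$ on $S$ with
$$K_S+\Theta\sim_\bQ(K_X+\D+(1-b)E)|_S\equiv(1-b)E|_S.$$
Let $F$ be a connected component of a general fibre of $S\to c(E)$. It is normal of dimension $d$, and $L=-E|_F$ is ample. A general complete intersection curve $\Gamma\subset F$ lies in the smooth loci of $F$ and $S$, and is not contained in $\Theta$. Hence
$$-K_F\cdot\Gamma=-K_S\cdot\Gamma\ge(1-b)\,L\cdot\Gamma>0.$$
By (b), $F$ contains a curve of $L$-degree at most $(d+1)/(1-b)$. We take for $C$ its image in $X$.
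\end{proof}

\subsection{Bounds for the denominators}

\begin{theo}\label{theo:main}
Let $(X,\D)$ be a Calabi--Yau pair, and let $d$ and $\iota$ be positive integers. Suppose that every extremal divisorial contraction $c:X'\to Y'$ of a small modification of $X$, with exceptional divisor $E$, satisfies the following two conditions:
\begin{enumerate}
\item[(i)] $\dim E-\dim c(E)\le d$;
\item[(ii)] for every integral divisor $G$, the divisor $\iota G$ is Cartier along a general fibre of $E\to c(E)$.
\end{enumerate}
Let $D$ be a pseudo-effective integral divisor, and let $E_1,\dots,E_r$ be the components of $N(D)$. Then $mN(D)$ is integral for some positive integer
$$m\le m_0:=\prod_{j=1}^r\frac{\iota(d+1)}{1-\mult_{E_j}\D}.$$
\end{theo}

\begin{proof}
We may assume $r\ge1$. Fix an ample divisor $H$. For small rational $t>0$, the components of $N(D+tH)$ are exactly $E_1,\dots,E_r$. Apply Proposition \ref{prop:forms} to $D+tH$. Choose the curve $C_i\subset X_i$ by Lemma \ref{lemm:length}, in a fibre along which $\iota D,\iota E_1,\dots,\iota E_r$ are all Cartier. Denote by $\ell^t$, $M_t$ and $\lambda^t$ the resulting data of Lemma \ref{lemm:matrix}.

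The matrix $\iota M_t$ and the vector $\iota\ell^t(D)$ have integer entries. By Lemmas \ref{lemm:matrix}(1) and \ref{lemm:length}, the integer $m_t=\det(\iota M_t)$ satisfies $1\le m_t\le m_0$. Cramer's rule gives
$$m_t\,\lambda^t(D)\in\bZ^r.$$

Lemma \ref{lemm:matrix}(2) applied to $H$ gives $\lambda^t(H)\le0$. Applying it to $D$ as well, we obtain
\begin{equation}\label{eq:squeeze}
\nu_{E_j}(D+tH)=\lambda^t_j(D+tH)\le\lambda^t_j(D)\le\nu_{E_j}(D).
\end{equation}
So $\lambda^t_j(D)$ tends to $\nu_{E_j}(D)$ as $t\to0$. Choose a sequence of values of $t$ tending to $0$ along which $m_t$ has a constant value $m$. Then each $m\,\nu_{E_j}(D)$ is a limit of integers, hence an integer.
\end{proof}

\begin{rema}
The models $X_i$ vary with $t$, and the forms $\lambda^t$ are not assumed to stabilize. This is why no termination statement for $D$ itself is needed.
\end{rema}

\begin{coro}\label{coro:three}
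Let $X$ be smooth and projective with $c_1(X)=0$. Suppose that every extremal divisorial contraction of a small modification of $X$ maps its exceptional divisor onto a subvariety of codimension $\le3$. Let $D$ be a pseudo-effective integral divisor such that $N(D)$ has $r$ components. Then $mN(D)$ is integral for some positive integer $m\le3^r$.
\end{coro}

\begin{proof}
Condition (i) holds with $d=2$. By Lemma \ref{lemm:codim4}, the non-Cartier locus of an integral divisor has dimension at most $\dim X-4<\dim c(E)$. So it misses a general fibre of $E\to c(E)$, and (ii) holds with $\iota=1$.
\end{proof}

The next statement involves no hypothesis on the small modifications. It also makes effective the rationality of $N(K_X+\D)$ proved in \cite{Dru11}, when $X$ is smooth.

\begin{theo}\label{theo:effective}
Let $X$ be smooth and projective of dimension $n$, and let $H$ be very ample. Let $\D$ be an effective $\bQ$-divisor and $\epsi>0$ a real number such that $A_{X,\D}\ge\epsi A_X$. Let $D$ be a big integral divisor which is $\bQ$-linearly equivalent to a positive rational multiple of $K_X+\D$. Then, for every prime divisor $F$ over $X$, the number $\nu_F(D)$ is rational, with denominator at most
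$$\frac{(n\,D\cdot H^{n-1})^n}{\epsi^n\vol(D)}.$$
\end{theo}

\begin{proof}
Let $(Z,\D_Z)$ be the log canonical model of $(X,\D)$. It is klt, we have $A_{Z,\D_Z}\ge A_{X,\D}$, and the image $D_Z$ of $D$ is an ample $\bQ$-Cartier integral divisor. Take a common resolution, with morphisms $p$ to $X$ and $q$ to $Z$, on which $F$ is a divisor. Then $p^*D=q^*D_Z+N$ with $N$ effective and $q$-exceptional. As in Proposition \ref{prop:forms},
$$\nu_F(D)=\mult_FN=\mult_F(p^*D)-\mult_F(q^*D_Z).$$
So the denominator of $\nu_F(D)$ divides the Cartier index of $D_Z$ at any closed point $z\in q(F)$.

Put $\delta=D\cdot H^{n-1}$. Let $v$ be a valuation centred at $z$ with finite log discrepancy, and let $k>0$ be such that $kD_Z$ is Cartier. A divisor $G\in|kD|$ has multiplicity at most $k\delta$ at each point of $X$. Hence $(X,\frac1{k\delta}G)$ is log canonical (\cite[Proposition 9.5.13]{Laz04}). Since $N\ge0$, the image $G_Z$ of $G$ satisfies
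$$v(G_Z)\le v(G)\le k\delta A_X(v)\le k\,\frac\delta\epsi\,A_{Z,\D_Z}(v).$$
Every member of $|kD_Z|$ arises in this way. After trivializing $kD_Z$ at $z$, we therefore have an injection
$$H^0(Z,kD_Z)\hookrightarrow\cO_{Z,z}\big/\bigl\{f:v(f)>k\tfrac\delta\epsi A_{Z,\D_Z}(v)\bigr\}.$$
Letting $k$ tend to infinity gives $\vol(D)\le(\delta/\epsi)^nA_{Z,\D_Z}(v)^n\vol(v)$. Thus $\hvol(z)\ge(\epsi/\delta)^n\vol(D)$, and (d) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:intro2}]
Assertion (1) is Theorem \ref{theo:main} with $d=n-1$.

For (2), let $I$ be a positive integer such that $I(K_X+\D)$ is Cartier. All log discrepancies of prime divisors lie in $\frac1I\bZ$. By (a), there is a crepant morphism $p:(\tilde X,\tilde\D)\to(X,\D)$ from a Calabi--Yau pair which extracts all the exceptional divisors of log discrepancy $\le1$.

Let $X'$ be a small modification of $\tilde X$. Every exceptional divisor $F$ over $X'$ satisfies
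$$A_{X'}(F)\ge A_{X,\D}(F)\ge1+\frac1I.$$
So $X'$ is terminal, and by (c) its points have index at most $I$. By (c) again, assertion (1) applies to $(\tilde X,\tilde\D)$ with $\iota=I!$. The coefficients of $\tilde\D$ are at most $1-1/I$. Hence the coefficients of $N(p^*D)$ have a common denominator at most $(3I\iota)^{\rho(\tilde X)}$. This bound does not depend on $D$, and $N(D)=p_*N(p^*D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:intro1}(2) and (3)]
The small modifications of $X$ are $\bQ$-factorial minimal models by Lemma \ref{lemm:codim4}. So (2) is Theorem \ref{theo:intro2}(1) with $\D=0$.

For (3), recall that $K_X\sim_\bQ0$. Take an effective $G\sim_\bQ D$ and a small rational $\eta>0$. As above, $(X,G/\delta)$ is log canonical for $\delta=D\cdot H^{n-1}$. So Theorem \ref{theo:effective} applies with $\D=\eta G$ and $\epsi=1-\eta\delta$. We let $\eta$ tend to $0$.
\end{proof}

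\begin{rema}
By \cite[Corollary 1.4]{Bir23}, there is an integer $k_n$ depending only on $n$ such that $|k_nD|$ is birational for every big integral divisor $D$ on $X$ as in Theorem \ref{theo:intro1}. Hence $\vol(D)\ge k_n^{-n}$, and the bound in (3) is at most $(nk_n\,D\cdot H^{n-1})^n$.
\end{rema}

\begin{exem}\label{exem:weierstrass}
Let $n\ge2$, and let $X\to\bP^{n-1}$ be the Weierstrass fibration $y^2=x^3+ax+b$, where $a$ and $b$ are general forms of degrees $4n$ and $6n$. Then $X$ is smooth with $K_X\sim0$, and the zero section $E\simeq\bP^{n-1}$ has normal bundle $\cO(-n)$. Let $h$ be the pull-back of a hyperplane, and put $D=h+E$. The divisor $h+\frac1nE$ is nef, so $N(D)\le\frac{n-1}nE$. A line in $E$ defines a covering form with $\ell(E)=-n$ and $\ell(D)=1-n$, which gives the opposite inequality. Thus
$$N(D)=\frac{n-1}{n}\,E.$$

For $n=2$ the only minimal model is $X$. For $n\ge3$, all fibres are irreducible and the Mordell--Weil rank of a general member is zero, so $\rho(X)=2$. The nef cone is spanned by $h$ and $h+\frac1nE$, which define a fibration and a divisorial contraction. Hence $X$ has no flop and is again its only $\bQ$-factorial minimal model. So $r=\iota=1$, and $m=n$.
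\end{exem}

\section{Symplectic varieties and threefold factors}

We use two facts about a smooth projective symplectic variety $X$. First, a flop of $X$ is smooth and symplectic (\cite[Corollary 1]{Nam06}). By Lemma \ref{lemm:codim4}, so is every small modification. Second, a birational morphism from $X$ to a normal projective variety is semismall (\cite[Lemma 2.11]{Kal06}). In particular it maps each exceptional divisor onto a subvariety of codimension $2$.

\begin{proof}[Proof of Theorem \ref{theo:intro1}(1)]
Let $X'$ be a small modification of $X$, and let $c:X'\to Y'$ be an extremal contraction with exceptional divisor $E$. By Corollary \ref{coro:three}, it is enough to show that a general fibre of $E\to c(E)$ has dimension at most $2$.

Let $\tilde X=T\times\prod_\alpha X_\alpha$ be a finite \'etale cover of $X$, where $T$ is abelian and each $X_\alpha$ is either irreducible symplectic or a simply connected Calabi--Yau threefold. Since $H^1(X_\alpha,\cO)=0$, each divisor on $\tilde X$ is linearly equivalent to a sum of pull-backs from the factors.

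Let $\tilde X'$ be the normalization of $X'$ in the function field of $\tilde X$. The map $\tilde X\map\tilde X'$ is an isomorphism in codimension $1$. An ample divisor on $\tilde X'$ corresponds to a sum of pull-backs of big divisors on the factors. Its section ring is the Segre product of their section rings, which are finitely generated by (a). A big divisor on $T$ is ample. Hence
$$\tilde X'=T\times\prod_\alpha X'_\alpha,$$
where each $X_\alpha\map X'_\alpha$ is an isomorphism in codimension $1$.

Now pull an ample divisor on $Y'$ back to $\tilde X'$. The result is again linearly equivalent to a sum of pull-backs from the factors. Restricting to general slices shows that each summand is Cartier, semiample and big. So the Stein factorization of $\tilde X'\to Y'$ is the product of the identity of $T$ and of birational contractions $c_\alpha:X'_\alpha\to Y_\alpha$.

A component of the preimage of $E$ is an exceptional divisor of this product. It is therefore the pull-back of a $c_\alpha$-exceptional divisor $E_\alpha$, for some $\alpha$. Its general fibres have the same dimension as those of $E_\alpha\to c_\alpha(E_\alpha)$. If $X_\alpha$ is a threefold, this dimension is at most $2$. If $X_\alpha$ is symplectic, a small $\bQ$-factorialization of $X'_\alpha$ is smooth and symplectic, and the dimension is $1$ by semismallness.
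\end{proof}

On a symplectic variety the matrix $M$ of Lemma \ref{lemm:matrix} has one more property.

\begin{lemm}\label{lemm:symmetric}
Let $X$ be smooth, projective and symplectic, and let $\ell_1,\dots,\ell_r$ be as in Proposition \ref{prop:forms}, with $\D=0$. Then $M_{ij}=0$ if and only if $M_{ji}=0$.
\end{lemm}

\begin{proof}
Let $\sigma$ be a symplectic form and $\dim X=2k$. Consider the symmetric bilinear form
$$q(G,G')=\int_XG\cdot G'\cdot(\sigma\bar\sigma)^{k-1}$$
on $\NS(X)$. We first check that it can be computed on any small modification $X'$. Let $p:W\to X$ and $p':W\to X'$ form a common resolution, and let $\Sigma$ be the pull-back of $(\sigma\bar\sigma)^{k-1}$. It is pulled back from $X'$ as well. The difference $p^*G-p'^*G$ is supported on divisors $F$ which are exceptional for both morphisms. For dimension reasons, $p^*G'\cdot\Sigma$ and $p'^*G'\cdot\Sigma$ have integral zero on such an $F$. Hence
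$$\int_Wp^*G\cdot p^*G'\cdot\Sigma=\int_Wp'^*G\cdot p^*G'\cdot\Sigma=\int_Wp'^*G\cdot p'^*G'\cdot\Sigma.$$

We compute $q(G,E_i)$ on $X_i$. The image $c_i(E_i)$ has dimension $2k-2$. Over a dense open subset $U$ of it, the pull-back of $\sigma$ to a resolution of $E_i$ comes from a $2$-form $\tau$ on $U$ (\cite[Lemma 2.9]{Kal06}). The restriction of $\sigma$ to a hypersurface has rank $2k-2$, so $\tau^{k-1}\neq0$. Let $f$ be the class of a general fibre of $E_i\to c_i(E_i)$. Integration along the fibres gives
$$q(G,E_i)=(G\cdot f)\int_U(\tau\bar\tau)^{k-1}.$$
The last integral is positive, and $f$ lies on the ray contracted by $c_i$. So $q(\,\cdot\,,E_i)=\kappa_i\ell_i$ with $\kappa_i>0$. Therefore $\kappa_iM_{ij}=-q(E_i,E_j)=\kappa_jM_{ji}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:symplectic}]
We keep the notation of the proof of Theorem \ref{theo:main}. Here the $X_i$ are smooth and $d=1$. So the forms $\ell^t_i$ take integer values on integral divisors, and the diagonal entries of $M_t$ equal $1$ or $2$. Doubling some of the $\ell^t_i$ does not change $\lambda^t$, so we may assume that all diagonal entries equal $2$.

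By Lemma \ref{lemm:symmetric}, $M_t$ is then a generalized Cartan matrix. By Lemma \ref{lemm:matrix}(1), there is $x>0$ with $M_tx>0$. Hence each indecomposable block of $M_t$ is the Cartan matrix of a finite root system (\cite[Corollary 4.3 and Theorem 4.8]{Kac90}). The determinant of a block of size $s$ is $s+1$ in type $A_s$, $2$ in types $B_s$ and $C_s$, $4$ in type $D_s$, $9-s$ in type $E_s$, and $1$ in types $F_4$ and $G_2$. In all cases it is at most $s+1\le r+1$.

By Cramer's rule applied to each block, $\lambda^t_j(D)$ has denominator at most $r+1$. The rational numbers with this property form a closed subset of $\bR$. By \eqref{eq:squeeze}, this subset contains $\nu_{E_j}(D)$.
\end{proof}

\begin{exem}\label{exem:k3}
Let $X$ be an elliptic K3 surface with fibre class $f$, a section $O$ and a fibre of type $I_{19}$ (\cite{Shi03}). For $r\le18$, choose a chain $E_1,\dots,E_r$ of components of that fibre such that $O$ meets $E_1$. Put $D=O+2f+\sum_iE_i$. The divisor
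$$O+2f+\sum_{i=1}^r\Bigl(1-\frac i{r+1}\Bigr)E_i$$
is nef and orthogonal to every $E_i$. Hence $N(D)=\sum_i\frac i{r+1}E_i$, and the denominator $r+1$ occurs.
\end{exem}

\begin{thebibliography}{KMPP19}

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon and J.~M\textsuperscript{c}Kernan, Existence of minimal models for varieties of log general type, \emph{J. Amer. Math. Soc.} \textbf{23} (2010), 405--468.

\bibitem[Bea83]{Bea83} A.~Beauville, Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, \emph{J. Differential Geom.} \textbf{18} (1983), 755--782.

\bibitem[Bir23]{Bir23} C.~Birkar, Geometry of polarised varieties, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{137} (2023), 47--105.

\bibitem[Bou04]{Bou04} S.~Boucksom, Divisorial Zariski decompositions on compact complex manifolds, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{37} (2004), 45--76.

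\bibitem[BPS17]{BPS17} T.~Bauer, P.~Pokora and D.~Schmitz, On the boundedness of the denominators in the Zariski decomposition on surfaces, \emph{J. Reine Angew. Math.} \textbf{733} (2017), 251--259.

\bibitem[Dru11]{Dru11} S.~Druel, Quelques remarques sur la d\'ecomposition de Zariski divisorielle sur les vari\'et\'es dont la premi\`ere classe de Chern est nulle, \emph{Math. Z.} \textbf{267} (2011), 413--423.

\bibitem[Has26]{Has26} K.~Hashizume, Full termination of MMP for klt pairs with big boundaries, preprint \texttt{arXiv:2609.33679}, 2026.

\bibitem[HQZ25]{HQZ25} J.~Han, L.~Qi and Z.~Zhuang, Boundedness in general type MMP, preprint \texttt{arXiv:2506.20183}, 2025.

\bibitem[JLR25]{JLR25} E.~Jovinelly, B.~Lehmann and E.~Riedl, Optimal bounds in bend-and-break, preprint, 2025.

\bibitem[Kac90]{Kac90} V.~Kac, \emph{Infinite-dimensional Lie algebras}, third ed., Cambridge University Press, 1990.

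\bibitem[Kal06]{Kal06} D.~Kaledin, Symplectic singularities from the Poisson point of view, \emph{J. Reine Angew. Math.} \textbf{600} (2006), 135--156.

\bibitem[Kaw88]{Kaw88} Y.~Kawamata, Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces, \emph{Ann. of Math. (2)} \textbf{127} (1988), 93--163.

\bibitem[Kaw92]{Kaw92} Y.~Kawamata, The minimal discrepancy coefficients of terminal singularities in dimension 3, appendix to V.~V.~Shokurov, Three-dimensional log perestroikas, \emph{Izv. Ross. Akad. Nauk Ser. Mat.} \textbf{56} (1992), 105--203.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KMPP19]{KMPP19} M.~Kapustka, G.~Mongardi, G.~Pacienza and P.~Pokora, On the Boucksom--Zariski decomposition for irreducible symplectic varieties and bounded negativity, preprint \texttt{arXiv:1911.03367}, 2019.

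\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LMP22]{LMP22} C.~Lehn, G.~Mongardi and G.~Pacienza, Footnotes to the birational geometry of primitive symplectic varieties, preprint \texttt{arXiv:2210.12451}, 2022.

\bibitem[Mar13]{Mar13} E.~Markman, Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections, \emph{Kyoto J. Math.} \textbf{53} (2013), 345--403.

\bibitem[MM86]{MM86} Y.~Miyaoka and S.~Mori, A numerical criterion for uniruledness, \emph{Ann. of Math. (2)} \textbf{124} (1986), 65--69.

\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs, vol.~14, Mathematical Society of Japan, 2004.

\bibitem[Nam06]{Nam06} Y.~Namikawa, On deformations of $\bQ$-factorial symplectic varieties, \emph{J. Reine Angew. Math.} \textbf{599} (2006), 97--110.

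\bibitem[OAI26]{OAI26} OpenAI, Minimal models and Mori fibre spaces for generalized log canonical $\bQ$-pairs, preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Shi03]{Shi03} T.~Shioda, The elliptic K3 surfaces with a maximal singular fibre, \emph{C. R. Math. Acad. Sci. Paris} \textbf{337} (2003), 461--466.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, Uniqueness of the minimizer of the normalized volume function, \emph{Camb. J. Math.} \textbf{9} (2021), 149--176.

\end{thebibliography}

\end{document}
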